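\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rar}{\R^2 \rtimes_A \R}
\newcommand{\raz}{\R^2 \rtimes_A \{0\}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\title{Height estimates on semidirect products $\rar$:\\
A short proof with one paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of \'A. K. Ramos bounds the height of a vertical graph of
non-negative mean curvature in $\rar$ in terms of its boundary values, the
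diameter of its domain and a free parameter $\alpha$. We prove this theorem by
applying the second derivative test once. The same computation serves every
matrix $A$ and every bounded open set, and it gives an explicit constant. When
$\tr(A)>0$, the method also describes the oscillation of a minimal graph with
constant boundary value $k$. It decays exponentially as $k\to+\infty$. As
$k\to-\infty$, it tends to infinity if $\det(A)>0$, and it stays bounded over
small domains if $\det(A)\leq0$.
\end{abstract}

\section{Introduction}\label{secIntro}

The semidirect products $\rar$, where $A$ is a real $2\times2$ matrix, form a
family of homogeneous spaces that includes $\R^3$, $\mathbb{H}^3$,
$\mathbb{H}^2\times\R$, $\mathrm{Nil}_3$ and $\mathrm{Sol}_3$ (see the survey
by W. Meeks and J. P\'erez \cite{MP}). Their horizontal planes have mean
curvature $\tr(A)/2$. As W. Meeks, P. Mira, J. P\'erez and A. Ros observed
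(see Lemma 3.1 of \cite{Ra}), these planes are upper barriers for minimal
surfaces when $\tr(A)\leq0$. When $\tr(A)>0$, a minimal graph can rise above
its boundary, and one would like to know by how much.

The answer is the main height estimate of \'A. K. Ramos, Theorem 3.2 of
\cite{Ra}. For a bounded convex domain $\Omega\subseteq\raz$ and
$\alpha\in\R$, it provides $C=C(\diam(\Omega),\alpha)$ such that
\begin{equation}\label{maineq}
\sup_\Omega u\leq\max\left\{\sup_{\partial\Omega}u,\,\alpha\right\}+C
\end{equation}
whenever the graph of $u$ has mean curvature $H\geq0$ for the upward normal.
For minimal surfaces, a height bound was later obtained by W. Meeks, P. Mira
and J. P\'erez within the proof of Theorem 3.3 of \cite{MMP}. They use least
area disks, curvature estimates for stable surfaces and the decay of the
horizontal area element. We know of no other proofs.

The proof in \cite{Ra} compares $u$ with a logarithmic function of one
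horizontal coordinate. Such a barrier calls for a lower bound on a single row
of $e^{Az}$. To get it, one computes the exponential in three regimes, treats
diagonal matrices separately, and then applies the quasilinear comparison
principle to one of four auxiliary operators.

We use a paraboloid, which bends in both horizontal directions. What must be
bounded from below is then the sum of the squares of \emph{all} the entries of
$e^{Az}$, and this is at least $2\det(e^{Az})=2e^{z\tr(A)}$ for every $A$. No
classification of matrices, auxiliary operator or comparison principle is
needed. The ingredients are classical: adding a small convex function is the
usual way to prove the weak maximum principle, and bounding a trace by a
determinant is a step in Aleksandrov's maximum principle (Sections 3.1 and 9.1
of \cite{GT}). As in \cite{Ra}, the concavity of the barrier absorbs the terms
that are quadratic in the gradient, and the determinant of $e^{Az}$ also enters
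\cite{MMP}, through the area element.

Section~\ref{secRar} fixes the notation. In Section~\ref{secHE} we derive the
mean curvature equation and prove \eqref{maineq}, with an explicit $C$ and
without convexity (Theorem~\ref{main}). We then apply the method to the
oscillation of minimal graphs with constant boundary values
(Theorem~\ref{oscillation}). The Scherk-like graphs of \cite{Ra} are a separate
topic, which we do not treat.

\section{Semidirect products $\rar$}\label{secRar}

Our conventions are those of \cite{MP}. Fix $A\in M_2(\R)$ and put
$\tau=\tr(A)$. The group $\rar$ consists of the pairs $(X,z)$, with
$X=(x,y)\in\R^2$ and $z\in\R$, under the product
\[
(X_1,z_1)*(X_2,z_2)=(X_1+e^{Az_1}X_2,\ z_1+z_2).
\]
Write $e^{Az}=(a_{ij}(z))$. The \emph{canonical left invariant metric} has the
orthonormal frame
\[
E_1=a_{11}(z)\partial_x+a_{21}(z)\partial_y,\qquad
E_2=a_{12}(z)\partial_x+a_{22}(z)\partial_y,\qquad
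E_3=\partial_z.
\]
It restricts to the Euclidean metric on the plane $\raz$, which we identify
with $\R^2$ and in which diameters are measured. Since
$\det(e^{Az})=e^{\tau z}$, the volume element is $e^{-\tau z}\,dx\,dy\,dz$, and
therefore
\begin{equation}\label{div}
\Div E_1=\Div E_2=0,\qquad \Div E_3=-\tau.
\end{equation}

Below, $|\cdot|$ and $\ip{\cdot,\cdot}$ are the Euclidean norm and inner
product of $\R^2$, and symmetric matrices are ordered as quadratic forms. For
$M=(m_{ij})\in M_2(\R)$ let $\norm{M}^2=\tr(M^TM)=\sum m_{ij}^2$, so that both
$|Mv|$ and $|M^Tv|$ are at most $\norm{M}\,|v|$. The identity
$\norm{M}^2-2\det(M)=(m_{11}-m_{22})^2+(m_{12}+m_{21})^2$ gives
\begin{equation}\label{det}
\norm{e^{Az}}^2\geq2e^{\tau z}\qquad\text{for all }z\in\R.
\end{equation}
Finally, we set
\[
K=\norm{A+\tau I}.
\]
The matrix $A+\tau I$ has trace $3\tau$, so $K>\tau$ when $\tau>0$.

\section{Mean curvature of graphs and height estimates}\label{secHE}

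Let $\Omega\subseteq\raz$ be open and let $u\in C^2(\Omega)$, with Euclidean
gradient $Du$ and Hessian $D^2u$. We first compute the mean curvature $H$ of
the \emph{$\pi$-graph} $\{(X,u(X));\,X\in\Omega\}$, oriented upwards. On
$\Omega\times\R$, define
\[
B=e^{Az},\qquad p=B^TDu,\qquad S=B^T(D^2u)B,\qquad W=\sqrt{1+|p|^2}.
\]
For $i,j\in\{1,2\}$ we have $E_i(u)=p_i$ and $E_i(p_j)=S_{ij}$, while
$E_3(p)=A^Tp$. The unit field $N=(E_3-p_1E_1-p_2E_2)/W$ is the normalized
gradient of $z-u$, so along the graph \eqref{div} yields
\[
2H=-\Div N
=\sum_{i=1}^2E_i\Big(\frac{p_i}{W}\Big)-E_3\Big(\frac1W\Big)+\frac{\tau}{W}
=\frac{\tr(S)+\tau}{W}+\frac{\ip{Ap,p}-\ip{Sp,p}}{W^3}.
\]
Let $p^\perp=(-p_2,p_1)$, so that
$|p|^2\tr(S)=\ip{Sp,p}+\ip{Sp^\perp,p^\perp}$. In the normalization of
\cite{Ra}, the \emph{mean curvature operator} is $Q(u)=2e^{-2\tau u}W^3H$, and
we have found that
\begin{equation}\label{Q}
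e^{2\tau u}Q(u)=\tr(S)+\ip{Sp^\perp,p^\perp}+\ip{(A+\tau I)p,p}+\tau.
\end{equation}
Here and from now on, $B$, $p$ and $S$ are evaluated at $z=u(X)$.

\begin{theorem}\label{main}
Let $A\in M_2(\R)$, let $\Omega\subseteq\raz$ be a bounded open set of diameter
$r>0$ and let $\alpha\in\R$. Put $C(\alpha)=0$ if $\tau\leq0$, and
\begin{equation}\label{C}
C(\alpha)=\frac{\ln(1+t)}{\tau}+\frac{t}{4K(1+t)},\qquad
t=2K\tau r^2e^{-\tau\alpha},
\end{equation}
if $\tau>0$. Then every $u\in C^2(\Omega)\cap C^0(\Ob)$ with $Q(u)\geq0$
satisfies
\begin{equation}\label{HE}
\sup_\Omega u\leq\max\left\{\sup_{\partial\Omega}u,\,\alpha\right\}+C(\alpha).
\end{equation}
Moreover, when $\tau>0$, the function $C(\alpha)$ is strictly decreasing, and
the right hand side of \eqref{HE} is smallest exactly at
$\alpha=\sup_{\partial\Omega}u$.
\end{theorem}

\begin{proof}
Horizontal translations preserve \eqref{Q}, so we may assume that $0\in\Omega$.
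Then $|X|\leq r$ on $\Ob$. Take $\eps>0$ with $2K\eps r^2\leq1$, and let $q$ be
a point where
\[
u(X)+\frac{\eps}{2}|X|^2
\]
attains its maximum over $\Ob$. In particular,
\begin{equation}\label{sup}
\sup_\Omega u\leq u(q)+\frac{\eps r^2}{2}.
\end{equation}

Suppose that $q\in\Omega$. At this point $Du=-\eps q$ and $D^2u\leq-\eps I$,
hence
\[
|p|\leq\eps r\norm{B}\qquad\text{and}\qquad S\leq-\eps B^TB\leq0.
\]
The first three terms on the right of \eqref{Q} are therefore at most
$-\eps\norm{B}^2$, $0$ and $K\eps^2r^2\norm{B}^2\leq\frac{\eps}{2}\norm{B}^2$,
respectively. From $Q(u)\geq0$ and \eqref{det} we conclude that
\begin{equation}\label{key}
q\in\Omega\quad\Longrightarrow\quad
\tau\ \geq\ \frac{\eps}{2}\norm{e^{Au(q)}}^2\ \geq\ \eps e^{\tau u(q)}.
\end{equation}

If $\tau\leq0$, this forces $q\in\partial\Omega$, and letting $\eps\to0$ in
\eqref{sup} gives $\sup_\Omega u\leq\sup_{\partial\Omega}u$.

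If $\tau>0$, choose $\eps=\tau e^{-\tau\alpha}/(1+t)$, for which
$2K\eps r^2=t/(1+t)<1$. By \eqref{key}, either $q\in\partial\Omega$ or
$u(q)\leq\alpha+\ln(1+t)/\tau$. In both cases \eqref{sup} gives \eqref{HE}.

For the last assertion, note that \eqref{C} is strictly increasing in $t$, and
thus strictly decreasing in $\alpha$. On the other hand, $\alpha+C(\alpha)$ has
derivative $\frac{1}{1+t}\big(1-\frac{\tau t}{4K(1+t)}\big)$, which is positive
because $K>\tau$. So the right hand side of \eqref{HE} decreases until $\alpha$
reaches $\sup_{\partial\Omega}u$, and increases afterwards.
\end{proof}

\begin{remark}
Written in coordinates, \eqref{Q} is the formula for $H$ in equation (12) of
\cite{Ra}. When $Q$ is defined in equation (14) there, the term
$2Q_{12}(u)u_{xy}$, in which $Q_{12}$ is the off-diagonal coefficient of the
metric, is printed with the opposite sign. Theorem~\ref{main} holds for that
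operator too. Indeed, the change only replaces $\tr(S)$ by
$\tr(\widetilde{B}^T(D^2u)\widetilde{B})$, with $\widetilde{B}=\diag(1,-1)B$,
and at $q$ this is again at most
$-\eps\norm{\widetilde{B}}^2=-\eps\norm{B}^2$.
\end{remark}

\begin{remark}
For $\tau>0$, formula \eqref{C} gives $C(\alpha)=-\alpha+O(1)$ as
$\alpha\to-\infty$, and
\begin{equation}\label{decay}
C(\alpha)\leq\Big(2K+\frac{\tau}{2}\Big)r^2e^{-\tau\alpha}
\qquad\text{for all }\alpha\in\R.
\end{equation}
Taking $\alpha=\sup_{\partial\Omega}u$, we recover Corollary 3.6 of \cite{Ra}
with a rate. Both orders are attained in $\mathbb{H}^3$, where $A=I$. There the
hemisphere $u=\frac12\ln(e^{2\alpha}+\rho^2-|X|^2)$ is a minimal graph over the
disk $|X|<\rho$ with boundary value $\alpha$, and it rises by
$\frac12\ln(1+\rho^2e^{-2\alpha})$.
\end{remark}

It remains to ask whether the dependence on $\alpha$ is necessary. The answer
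involves the sign of $\det(A)$, and part of it comes from touching the graph
with a paraboloid from below. We write
$\osc_\Omega(u)=\sup_\Omega u-\inf_\Omega u$.

\begin{theorem}\label{oscillation}
Suppose that $\tau>0$ and let $\Omega$, $r$ be as in Theorem~\ref{main}. For
$k\in\R$, let $u_k\in C^2(\Omega)\cap C^0(\Ob)$ denote any solution of
$Q(u)=0$ with $u=k$ on $\partial\Omega$. Then $u_k>k$ in $\Omega$, and the
following hold.
\begin{itemize}
\item[i.] $\osc_\Omega(u_k)\leq(2K+\tau/2)\,r^2e^{-\tau k}$.
\item[ii.] If $\det(A)>0$, then $\osc_\Omega(u_k)\to+\infty$ as $k\to-\infty$.
\item[iii.] If $\det(A)\leq0$ and $4K\tau r^2\leq1$, then every $u$ as in
Theorem~\ref{main} satisfies
$\sup_\Omega u\leq\sup_{\partial\Omega}u+\tau r^2$. In particular,
$\osc_\Omega(u_k)\leq\tau r^2$ for all $k$.
\end{itemize}
\end{theorem}

\begin{proof}
At an interior minimum of $u_k$ we would have $p=0$ and $S\geq0$, and \eqref{Q}
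would give $0\geq\tau$. Hence $u_k>k$ in $\Omega$. Item i.\ now follows from
\eqref{HE} and \eqref{decay} with $\alpha=k$.

To prove ii., translate so that $\Omega$ contains a closed disk
$\{|X|\leq\rho\}$ with $\rho>0$. Fix $h>0$, put $\eps=2h/\rho^2$ and suppose
that $u_k(0)<k+h$. The function $u_k+\frac{\eps}{2}|X|^2$ exceeds $k+h$ on the
circle $|X|=\rho$, so its minimum over the disk is attained at an interior
point $q$, and $u_k(q)<k+h$. At $q$ we have $Du_k=-\eps q$ and
$D^2u_k\geq-\eps I$. With $b=\norm{e^{Au_k(q)}}$, it follows that
$|p|\leq\eps\rho b$ and $S\geq-\eps B^TB$, and \eqref{Q} gives
\[
\tau\leq\eps b^2+\eps^3\rho^2b^4+K\eps^2\rho^2b^2.
\]
Thus $b$ has a positive lower bound that does not depend on $k$. But $\tau$ and
$\det(A)$ are positive, so both eigenvalues of $A$ have positive real part, and
$\norm{e^{Az}}\to0$ as $z\to-\infty$. Since $u_k(q)<k+h$, this is a
contradiction once $k$ is sufficiently negative. For all such $k$ we get
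$\osc_\Omega(u_k)\geq h$, and $h$ was arbitrary.

In iii., the eigenvalues of $A$ are real, with $\lambda_1>0\geq\lambda_2$.
Putting $A$ in triangular form in an orthonormal basis, we see that
$\norm{e^{Az}}^2\geq e^{2\lambda_1z}+e^{2\lambda_2z}>1$ for every $z$. The
hypothesis on $r$ allows us to take $\eps=2\tau$ in the proof of
Theorem~\ref{main}. The first inequality in \eqref{key} is then impossible, so
$q\in\partial\Omega$, and \eqref{sup} gives the stated bound.
\end{proof}

\begin{remark}
Items i.\ and ii.\ recover the limits in Theorem 3.5 of \cite{Ra}, the second
one under the assumption $\det(A)>0$. In Theorems 3.3 and 3.5 of \cite{Ra},
unbounded oscillation is asserted for every $A$ of positive trace. Item iii.\
shows that some additional assumption is needed there. For instance, if
$A=\diag(2,0)$, then $k+\frac12\ln\cos(2y)$ solves $Q(u)=0$ on the strip
$|y|<\pi/4$ for every $k$, so one barrier is available at all heights. This
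does not affect the height estimate \eqref{maineq}.
\end{remark}

\end{document}
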